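\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\mathbf h}
\newcommand{\one}{\mathbf 1}
\newcommand{\MM}{\mathfrak M}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of Birch's theorem with shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chow proved an asymptotic formula for the number of integer points at which a system of irrationally shifted rational forms takes values in a given box. We give a short, self-contained proof. One use of H\"older's inequality removes the factor $P^\varepsilon$ from Birch's Weyl inequality, uniformly in the lower-order terms. The theorem then follows from Weyl's equidistribution theorem by dominated convergence. The same proof handles arbitrary shifts, a case that Chow left open, and indeed arbitrary real lower-order terms.
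\end{abstract}

\maketitle

\section{Introduction}

Let $f=(f_1,\dots,f_R)$ be rational forms of degree $d\ge2$ in $n$ variables. Write $e(t)=e^{2\pi it}$ and $\one=(1,\dots,1)$, and let $|\cdot|$ be the maximum norm. Put
\[
\sigma=\dim\{x\in\C^n:\rank(\nabla f_k(x))_{k\le R}<R\},
\]
\[
I(\gamma)=\int_{[-1,1]^n}e(\gamma\cdot f(t))\,dt,
\qquad c=\int_{\R^R}I(\gamma)\,d\gamma .
\]
For a polynomial map $F:\R^n\to\R^R$, a point $\tau\in\R^R$ and $\eta>0$, let
\[
N(P)=\#\{x\in\Z^n:|x|\le P,\ |F(x)-\tau|<\eta\}.
\]
Chow \cite[Theorem 1.1]{Chow} proved the following analogue for inequalities of Birch's theorem \cite{Birch}.

\begin{theorem}[Chow]\label{thm:chow}
Suppose that $n>\sigma+R(R+1)(d-1)2^{d-1}$ and that the forms $\one\cdot\nabla f_k$ $(1\le k\le R)$ are linearly independent. Let $\mu$ be a real irrational number and let $F(x)=f(x+\mu\one)$. Then for all $\tau\in\R^R$ and $\eta>0$,
\begin{equation}\label{eq:main}
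N(P)=(2\eta)^R\,c\,P^{n-Rd}+o(P^{n-Rd})\qquad(P\to\infty).
\end{equation}
If $f=0$ has a nonsingular real solution, then $c>0$.
\end{theorem}

\subsection*{Previous work}
Chow's proof is the only one we know. It quotes Birch's Weyl inequality, which loses a factor $P^\varepsilon$. The irrationality of $\mu$ saves only a factor $o(1)$, so this loss has to be recovered, and that takes up most of \cite{Chow}. All the lower-order coefficients are approximated by rationals, using a theorem of R.~C.~Baker along a family of lines (\S\S3--4 there). The exponential sum is then approximated by a product of a complete sum and an oscillatory integral, and each factor is bounded in two ways (\S5). The proof ends with the Bentkus--G\"otze--Freeman form \cite{BG,Freeman} of the Davenport--Heilbronn method (\S\S6--7).

Chow remarks that it is not clear how to treat a general shift in $\R^n\setminus\Q^n$ by this method. He also suggests that one might incorporate the refinement of Birch's theorem due to Dietmann \cite{Dietmann} and Schindler \cite{Schindler}, which replaces $\sigma$ by
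\[
\sigma_0=\max_{b\in\Q^R\setminus\{0\}}\dim\{x\in\C^n:\nabla(b\cdot f)(x)=0\}\ \le\ \sigma .
\]
For a single indefinite quadratic form, sharper results are due to Margulis and Mohammadi \cite{MM}. For a single unshifted \emph{equation}, Diao and Wurzinger \cite{DW} have recently reduced the number of variables in Birch's theorem. We do not pursue such reductions here.

\subsection*{What is new}
We give a much shorter proof of Theorem~\ref{thm:chow}. With no extra work it yields the following statement, which settles both points raised by Chow.

\begin{theorem}\label{thm:main}
Suppose that $n>\sigma_0+R(R+1)(d-1)2^{d-1}$. Let $F_1,\dots,F_R$ be real polynomials with $\deg(F_k-f_k)<d$, and assume that
\begin{equation}\label{eq:irr}
b\cdot\big(F(x)-F(0)\big)\notin\Q[x]\qquad\text{for every } b\in\Q^R\setminus\{0\}.
\end{equation}
Then the integral $c$ converges absolutely, and \eqref{eq:main} holds for all $\tau\in\R^R$ and $\eta>0$. If $f=0$ has a nonsingular real solution, then $c>0$.
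\end{theorem}

\begin{proof}[Theorem~\ref{thm:main} implies Theorem~\ref{thm:chow}]
We have $\sigma_0\le\sigma$. For rational $b\ne0$, the homogeneous part of $b\cdot f(x+\mu\one)$ of degree $d-1\ge1$ is $\mu\sum_kb_k\,\one\cdot\nabla f_k$. This is $\mu$ times a nonzero rational form, so \eqref{eq:irr} holds.
\end{proof}

The simplification is that we never lose the factor $P^\varepsilon$. In Birch's argument the loss comes from a harmonic series. If one first raises the differencing inequality to a power $p>1$, that series converges. The price is an arbitrarily small part of the exponent, which the strict inequality on $n$ can absorb. The resulting bound (Proposition~\ref{prop:weyl}) is uniform in the lower-order terms and is strong enough for dominated convergence. It then suffices to look at one fixed rational frequency at a time, where Weyl's equidistribution theorem \cite{Weyl} applies. Baker's theorem, the approximation of the lower-order coefficients, the complete sums, and Freeman's kernels and slowly growing cut-off all become unnecessary.

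Apart from the H\"older step, the proof of Proposition~\ref{prop:weyl} follows Birch \cite{Birch}, with the modification of \cite{Dietmann,Schindler}. We give it in full. We also prove Davenport's shrinking lemma, the form of Weyl's theorem that we need, and the properties of $c$. The principle that a bound without $\varepsilon$ lets one exploit bare irrationality is familiar from \cite{BG,Freeman}, and it underlies \cite{Chow} as well.

\subsection*{Prerequisites and notation}
Besides Fourier inversion and Dirichlet's approximation theorem, we use two textbook facts about an algebraic set $X\subseteq\C^N$.
\begin{itemize}
\item[(A)] If $X$ is a cone and $V$ is a linear subspace of codimension $r$, then $\dim X\le\dim(X\cap V)+r$.
\item[(B)] For $H\ge1$, the set $X$ contains $O(H^{\dim X})$ integer points of norm at most $H$. The constant depends only on $N$ and on bounds for the number and degrees of the equations defining $X$.
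\end{itemize}
Fact (A) is the affine dimension theorem \cite[I.7.1]{Hartshorne}, since every component of a cone contains $0$. For (B), B\'ezout's theorem bounds the total degree of the components. A component of degree $D$ and dimension $r$ has at most $D(2H+1)^r$ such points, by slicing along a nonconstant coordinate and induction on $r$.

All sums run over integers or integer vectors. We write $\|\xi\|$ for the distance from $\xi$ to the nearest integer vector in the maximum norm, and $D_h=h\cdot\nabla$. Multiplying $f,F,\tau,\eta$ by a common positive integer changes neither $N(P)$ nor $(2\eta)^Rc$. \emph{We therefore assume that $f$ has integer coefficients.}

\section{Weyl's inequality without $P^\varepsilon$}

For $\alpha\in\R^R$ and $P\ge1$, define
\[
Q_P(\alpha)=\min_{q\in\Z,\ q\ge1}\ \max\big(q,\ P^d\|q\alpha\|\big),
\qquad K=\frac{n-\sigma_0}{R(d-1)2^{d-1}} .
\]
In this section $n$ need not be large.

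\begin{proposition}\label{prop:weyl}
Let $0<\kappa<K$. For all $P\ge1$, all $\alpha\in\R^R$ and all real polynomials $g$ of degree less than $d$,
\[
\sum_{|x|\le P}e\big(\alpha\cdot f(x)+g(x)\big)\ll P^n\,Q_P(\alpha)^{-\kappa},
\]
where the implied constant depends only on $f$ and $\kappa$.
\end{proposition}

We need Davenport's shrinking lemma \cite[Chapter 12]{Davenport}. The proof below is Bernert's \cite{Bernert}, with a covering argument in place of his reduction modulo a prime.

\begin{lemma}\label{lem:shrink}
Let $L$ be a real symmetric $n\times n$ matrix. For $A,\delta>0$, let $\nu(A,\delta)$ be the number of $h\in\Z^n$ with $|h|\le A$ and $\|Lh\|\le\delta$. If $2nA\delta<1$ and $Z\ge1$, then
\[
\nu(A,\delta)\le(5Z)^n\,\nu(A/Z,\delta/Z).
\]
\end{lemma}

\begin{proof}
For each $h$ counted by $\nu(A,\delta)$, choose one $y\in\Z^n$ with $|Lh-y|\le\delta$. For two such pairs, the symmetry of $L$ gives
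\[
h\cdot y'-h'\cdot y=h\cdot(y'-Lh')-h'\cdot(y-Lh).
\]
This is an integer of size at most $2nA\delta<1$, so it vanishes. Thus the pairs $(h,y)$ span a subspace $V\subseteq\R^{2n}$ that is isotropic for the standard symplectic form. Hence $\dim V\le n$.

The pairs lie in the unit ball of $V$ for the norm $\max(|h|/A,\,|Lh-y|/\delta)$. This ball is covered by at most $(4Z+1)^n$ balls of radius $1/(2Z)$: take a maximal $1/(2Z)$-separated set of centres and compare volumes. Subtracting one pair in a small ball from each pair in that ball gives distinct vectors $h-h'$ counted by $\nu(A/Z,\delta/Z)$. So each small ball contains at most $\nu(A/Z,\delta/Z)$ pairs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weyl}]
Put $m=d-1$, $p=K/\kappa>1$ and $Q=Q_P(\alpha)$. Let $WP^n$ be the absolute value of the sum. For $\hh=(h_1,\dots,h_m)$, let $J(\hh)$ be the $n\times R$ matrix with entries $\partial_jD_{h_1}\cdots D_{h_m}f_k$. These entries are multilinear forms in $\hh$ with integer coefficients. If all the vectors but $h_i$ are fixed, the linear map $h_i\mapsto J(\hh)\alpha$ is a Hessian, so it is symmetric. Write
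\[
M(A,\delta)=\{\hh\in\Z^{mn}:|\hh|\le A,\ \|J(\hh)\alpha\|\le\delta\}.
\]

\smallskip
\emph{Step 1: differencing and H\"older's inequality.}
For a real function $G$ and a box $B\subseteq[-P,P]^n$ with sides parallel to the axes,
\[
\Big|\sum_{x\in B}e(G(x))\Big|^2=\sum_{|h|\le2P}\ \sum_{x\in B\cap(B-h)}e\big(G(x+h)-G(x)\big).
\]
Apply this $m$ times, using the Cauchy--Schwarz inequality in between. The phase $\alpha\cdot f+g$ becomes $x\cdot J(\hh)\alpha$ plus a term independent of $x$. Summing the geometric series in each coordinate of $x$ gives
\[
W^{2^m}\ll P^{-mn}\sum_{|\hh|\le2P}\ \prod_{j=1}^n\big(1+P\|(J(\hh)\alpha)_j\|\big)^{-1}.
\]
The sum has $O(P^{mn})$ terms, so H\"older's inequality yields
\begin{equation}\label{eq:holder}
W^{2^mp}\ll P^{-mn}\sum_{|\hh|\le2P}\ \prod_{j=1}^n\big(1+P\|(J(\hh)\alpha)_j\|\big)^{-p}.
\end{equation}

\smallskip
\emph{Step 2: reduction to a count.}
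Let $\delta=1/(9nP)$ and fix $h_2,\dots,h_m$. Reduce $J(\hh)\alpha$ modulo $\Z^n$ to a point of $[-\frac12,\frac12)^n$, and assign $h_1$ to the class $\ell\in\Z^n$ if this point lies in $\delta\ell+[0,\delta)^n$. On the class $\ell$, the product in \eqref{eq:holder} is $\ll\prod_j(1+|\ell_j|)^{-p}$. By taking differences, the size of each class is at most the number of $h_1$ with $\hh\in M(4P,\delta)$. Since $p>1$, the sum over $\ell\in\Z^n$ converges. Summing over $h_2,\dots,h_m$, we obtain
\[
W^{2^mp}\ll P^{-mn}\,\#M(4P,\delta).
\]
Let $1\le H\le4P$. Apply Lemma~\ref{lem:shrink} with $A=4P$ and $Z=4P/H$ to each of $h_1,\dots,h_m$ in turn, keeping the others fixed. This is allowed because $2nA\delta=8/9$, and $\delta$ is replaced by $\delta/Z$ at each stage. As $\delta Z^{-m}\le H^mP^{-d}$, the result is
\begin{equation}\label{eq:count}
W^{2^mp}\ll H^{-mn}\,\#M,\qquad\text{where } M=M(H,H^mP^{-d}).
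\end{equation}

\smallskip
\emph{Step 3: the choice of $H$.}
Dirichlet's theorem gives $1\le q\le\lceil P^m\rceil^R$ with $\|q\alpha\|\le P^{-m}$, so $Q\le(2P)^{Rm}$. Take $H=\theta Q^{1/(Rm)}$, where $0<\theta\le1$ is small in terms of $f$. Then $H\le2P$. If $H<1$, then $Q\ll1$ and the proposition is trivial. So we may assume that $H\ge1$ and that \eqref{eq:count} holds.

Suppose that the rows of all the matrices $J(\hh)$ with $\hh\in M$ together span $\Q^R$. Then $R$ of these rows form a nonsingular integer matrix $U$ with entries $O(H^m)$ and $\|U\alpha\|\le H^mP^{-d}$. Put $q=|\det U|$. Multiplying by the adjugate of $U$, we find that
\[
1\le q\ll H^{Rm},\qquad \|q\alpha\|\ll H^{Rm}P^{-d},
\]
with constants depending only on $f$. Hence $Q\ll H^{Rm}=\theta^{Rm}Q$, which is false for small $\theta$. So there is a nonzero $b\in\Q^R$ such that $M$ lies in the cone
\[
X=\{\hh\in\C^{mn}:J(\hh)b=0\}.
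\]

The diagonal $h_1=\dots=h_m$ has codimension $(m-1)n$, and $J(x,\dots,x)b=m!\,\nabla(b\cdot f)(x)$. By (A), $\dim X\le\sigma_0+(m-1)n$. By (B), uniformly in $b$,
\begin{equation}\label{eq:geom}
\#M\ll H^{mn-(n-\sigma_0)}.
\end{equation}
Now \eqref{eq:count} gives $W^{2^mp}\ll H^{-(n-\sigma_0)}\ll Q^{-2^mK}$. That is, $W\ll Q^{-\kappa}$.
\end{proof}

\section{Irrational polynomials}

The next lemma is a weighted form of Weyl's equidistribution theorem \cite{Weyl}. It is our only use of irrationality.

\begin{lemma}\label{lem:equi}
Let $G\in\R[x_1,\dots,x_n]$ have an irrational coefficient other than its constant term, and let $u:\R^n\to\C$ be smooth. Then
\[
\Sigma(P):=\sum_{|x|\le P}u(x/P)\,e(G(x))=o(P^n)\qquad(P\to\infty).
\]
\end{lemma}

\begin{proof}
Let $k\ge1$ be the largest degree in which $G$ has an irrational coefficient, and let $G_k$ be the homogeneous part of that degree. By interpolation, a polynomial that is rational on $\Z^n$ has rational coefficients. So $\lambda=G_k(v)$ is irrational for some $v\in\Z^n$. After passing to a multiple of $v$, we may assume that $v$ is divisible by the denominators of all coefficients of $G$ in degrees above $k$. Then for $x\in\Z^n$ and $t\in\Z$,
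\[
G(x+tv)\equiv\lambda t^k+g_x(t)\pmod 1,
\]
where $g_x$ is a real polynomial of degree less than $k$. It follows that, as the integer $T$ tends to infinity,
\[
\omega(T):=\sup_{x\in\Z^n}\Big|\frac1{2T+1}\sum_{|t|\le T}e(G(x+tv))\Big|\longrightarrow0 .
\]
Indeed, for $k=1$ the sum is geometric. For $k\ge2$, apply Proposition~\ref{prop:weyl} to the single form $t^k$ in one variable. For this form $K>0$, and $Q_T(\lambda)\to\infty$ because $\lambda$ is irrational.

For fixed $t$, replacing $G(x)$ by $G(x+tv)$ changes $\Sigma(P)$ by $O(P^{n-1})$, as one sees by shifting the variable of summation. Averaging over $|t|\le T$ gives $\limsup_{P\to\infty}P^{-n}|\Sigma(P)|\ll_{n,u}\omega(T)$. Now let $T\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The hypothesis on $n$ says that $K>R+1$. Fix $\kappa$ with $R+1<\kappa<K$. By Proposition~\ref{prop:weyl} with $g=\alpha\cdot(F-f)$,
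\begin{equation}\label{eq:bound}
S_P(\alpha):=P^{-n}\sum_{|x|\le P}e(\alpha\cdot F(x))\ll Q_P(\alpha)^{-\kappa}.
\end{equation}

\subsection*{Pointwise limits}
Fix $b\in\Q^R$ and $\gamma\in\R^R$. For $|x|\le P$ we have $P^{-d}F(x)=f(x/P)+O(1/P)$, so
\[
S_P(b+P^{-d}\gamma)=P^{-n}\sum_{|x|\le P}e\big(\gamma\cdot f(x/P)\big)\,e\big(b\cdot F(x)\big)+o(1).
\]
For $b=0$ this is a Riemann sum. For $b\ne0$, hypothesis \eqref{eq:irr} lets us apply Lemma~\ref{lem:equi}. Hence
\begin{equation}\label{eq:limit}
\lim_{P\to\infty}S_P(b+P^{-d}\gamma)=
\begin{cases}I(\gamma)&\text{if } b=0,\\ 0&\text{if } b\ne0.\end{cases}
\end{equation}

\subsection*{The singular integral}
If $P^d\ge2|\gamma|^2$, then every positive integer $q\le|\gamma|$ satisfies $P^d\|qP^{-d}\gamma\|=q|\gamma|$, and so $Q_P(P^{-d}\gamma)\ge\max(1,|\gamma|)$. By \eqref{eq:bound} and \eqref{eq:limit}, we get $I(\gamma)\ll(1+|\gamma|)^{-\kappa}$. Thus $c$ converges absolutely.

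The function $I$ is the Fourier transform of the image under $f$ of Lebesgue measure on $[-1,1]^n$. Since $I$ is integrable, this measure has a continuous density, whose value at $0$ is $c$. Therefore
\[
c=\lim_{\varepsilon\to0^+}(2\varepsilon)^{-R}\vol\{t\in[-1,1]^n:|f(t)|\le\varepsilon\}.
\]
If $f$ has a nonsingular real zero, then by homogeneity it has one in $(-1,1)^n$. Near that point, $f_1,\dots,f_R$ are part of a smooth coordinate system. So the volume is $\gg\varepsilon^R$, and $c>0$.

\subsection*{The asymptotic formula}
Fix $\phi\in C_c^\infty(\R^R)$ and put $\widehat\phi(\alpha)=\int\phi(y)e(-\alpha\cdot y)\,dy$. Implied constants may now depend on $\phi$. By Fourier inversion,
\[
N_\phi(P):=P^{Rd-n}\sum_{|x|\le P}\phi(F(x))=P^{Rd}\int_{\R^R}S_P(\alpha)\,\widehat\phi(\alpha)\,d\alpha .
\]
It is enough to show that $N_\phi(P)\to c\,\widehat\phi(0)$. Indeed, the indicator function of $\{y:|y-\tau|<\eta\}$ lies between two such functions $\phi$ whose integrals are as close as we like to $(2\eta)^R$, and \eqref{eq:main} then follows.

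For $Y\ge1$, let $\MM(Y)=\{\alpha\in\R^R:Q_P(\alpha)\le Y\}$. This set is the union of the cubes
\begin{equation}\label{eq:cubes}
\{a/q+P^{-d}\gamma:|\gamma|\le Y/q\}\qquad(1\le q\le Y,\ a\in\Z^R,\ \gcd(q,a)=1).
\end{equation}
It is $\Z^R$-periodic, and its measure in a unit cube is at most
\[
\sum_{q\le Y}q^R\Big(\frac{2Y}{qP^d}\Big)^R\ll Y^{R+1}P^{-Rd}.
\]
As $\widehat\phi$ decays rapidly, $\int_{\MM(Y)}|\widehat\phi|$ obeys the same bound. Using \eqref{eq:bound} on each set $\MM(2^{j+1}Y)\setminus\MM(2^jY)$, we obtain
\begin{equation}\label{eq:tail}
P^{Rd}\int_{\R^R\setminus\MM(Y)}|S_P\,\widehat\phi|\ll\sum_{j\ge0}(2^jY)^{R+1-\kappa}\ll Y^{R+1-\kappa},
\end{equation}
uniformly in $P$.

Now fix $Y$. For large $P$ the cubes \eqref{eq:cubes} are disjoint, since their centres are at least $Y^{-2}$ apart. Hence
\[
P^{Rd}\int_{\MM(Y)}S_P\,\widehat\phi
=\sum_{q\le Y}\ \sum_{\substack{a\in\Z^R\\ \gcd(q,a)=1}}\ \int_{|\gamma|\le Y/q}(S_P\,\widehat\phi\,)\big(a/q+P^{-d}\gamma\big)\,d\gamma .
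\]
The integrand is $O_Y((1+|a|)^{-R-1})$, uniformly in $P$. By \eqref{eq:limit} and dominated convergence, only the term $q=1$, $a=0$ survives as $P\to\infty$. Together with \eqref{eq:tail}, this gives
\[
\limsup_{P\to\infty}\Big|N_\phi(P)-\widehat\phi(0)\int_{|\gamma|\le Y}I(\gamma)\,d\gamma\Big|\ll Y^{R+1-\kappa}.
\]
Letting $Y\to\infty$ shows that $N_\phi(P)\to c\,\widehat\phi(0)$. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:chow}.\qed

\section{Complements}

Nothing in this section is needed for the proof above.

\subsection*{The irrationality hypothesis is necessary}
If \eqref{eq:irr} fails for some $b$, then $b\cdot F(\Z^n)$ lies in an arithmetic progression. So for suitable $\tau$ and $\eta$ we have $N(P)=0$ for all $P$. Thus, when $n$ is as in Theorem~\ref{thm:main} and $c>0$, condition \eqref{eq:irr} is equivalent to the truth of \eqref{eq:main} for all $\tau$ and $\eta$.

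\subsection*{Arbitrary shifts}
For a shifted system, \eqref{eq:irr} can be read off from the terms of degree $d-1$.

\begin{corollary}
Let $n>\sigma_0+R(R+1)(d-1)2^{d-1}$, let $w\in\R^n$, and let $F(x)=f(x+w)$. Then \eqref{eq:irr} holds if and only if $D_w(b\cdot f)\notin\Q[x]$ for every nonzero $b\in\Q^R$, and in that case \eqref{eq:main} holds. If $\sigma_0=0$, for instance if $f$ is a single nonsingular form, then \eqref{eq:main} holds for every $w\in\R^n\setminus\Q^n$.
\end{corollary}

\begin{proof}
Put $G=b\cdot f$. The part of $G(x+w)$ of degree $d-1$ is $D_wG$, so the stated condition implies \eqref{eq:irr}. Conversely, suppose that $D_wG\in\Q[x]$. The linear system $D_rG=D_wG$ in the unknown $r$ has rational coefficients and a real solution, so it has a solution $r\in\Q^n$. Then $G$ is invariant under translation by $w-r$. Hence $G(x+w)=G(x+r)\in\Q[x]$, and \eqref{eq:irr} fails. Moreover $\nabla G(w-r)=\nabla G(0)=0$. If $\sigma_0=0$, this forces $w=r\in\Q^n$.
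\end{proof}

\subsection*{The $h$-invariant}
Chow's second theorem \cite[Theorem 1.2]{Chow} replaces the hypothesis on $n$ by
\begin{equation}\label{eq:hinv}
h(f)/\Phi(d)>R(R+1)(d-1)2^{d-1}+R(R-1)(d-1).
\end{equation}
Here $h(f)$ is the least number of products of two rational forms of positive degree whose sum is $b\cdot f$ for some rational $b\ne0$. Also $\Phi(d)=1,1,3,13$ for $d=2,3,4,5$, and $\Phi(d)=d!/(\log2)^d$ for $d\ge6$.

Our proof gives this variant too, from the same result of Schmidt that Chow uses. Let $g(f)$ be the supremum of those $s$ for which
\[
\#\{\hh\in\Z^{(d-1)n}:|\hh|\le H,\ \rank J(\hh)<R\}\ll H^{(d-1)n-s}\qquad(H\ge1).
\]
Schmidt \cite[Corollary to Proposition III]{Schmidt} proved that $h(f)\le\Phi(d)\big(g(f)+R(R-1)(d-1)\big)$. So under \eqref{eq:hinv} the displayed bound holds for some $s>R(R+1)(d-1)2^{d-1}$. In Step~3 of the proof of Proposition~\ref{prop:weyl}, every $\hh\in M$ has $\rank J(\hh)<R$. Hence \eqref{eq:geom}, and therefore the proposition, holds with $s$ in place of $n-\sigma_0$. The rest of the argument is unchanged, so Theorem~\ref{thm:main} also holds with \eqref{eq:hinv} in place of its hypothesis on $n$.

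\begin{thebibliography}{99}

\bibitem{BG} V.~Bentkus and F.~G\"otze, \emph{Lattice point problems and distribution of values of quadratic forms}, Ann. of Math. (2) \textbf{150} (1999), 977--1027.

\bibitem{Bernert} C.~Bernert, \emph{The singular series of a cubic form in many variables and a new proof of Davenport's Shrinking Lemma}, arXiv:2310.02036.

\bibitem{Birch} B.~J.~Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A \textbf{265} (1962), 245--263.

\bibitem{Chow} S.~Chow, \emph{Birch's theorem with shifts}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 449--483; arXiv:1410.7789.

\bibitem{Davenport} H.~Davenport, \emph{Analytic methods for Diophantine equations and Diophantine inequalities}, 2nd ed., Cambridge University Press, 2005.

\bibitem{DW} Y.~Diao and L.~Wurzinger, \emph{Forms and polynomial covers in many variables}, arXiv:2611.33114.

\bibitem{Dietmann} R.~Dietmann, \emph{Weyl's inequality and systems of forms}, Q. J. Math. \textbf{66} (2015), 97--110; arXiv:1208.1968.

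\bibitem{Freeman} D.~E.~Freeman, \emph{Asymptotic lower bounds and formulas for Diophantine inequalities}, in: Number theory for the millennium II, A K Peters, 2002, 57--74.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{MM} G.~Margulis and A.~Mohammadi, \emph{Quantitative version of the Oppenheim conjecture for inhomogeneous quadratic forms}, Duke Math. J. \textbf{158} (2011), 121--160.

\bibitem{Schindler} D.~Schindler, \emph{A variant of Weyl's inequality for systems of forms and applications}, arXiv:1403.7156.

\bibitem{Schmidt} W.~M.~Schmidt, \emph{The density of integer points on homogeneous varieties}, Acta Math. \textbf{154} (1985), 243--296.

\bibitem{Weyl} H.~Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod.\ Eins}, Math. Ann. \textbf{77} (1916), 313--352.

\end{thebibliography}

\end{document}
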